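\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Convergence systems as rough processes: exact coefficient conditions and the Weyl multiplier $(\log n)^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial sums of $\sum c_nu_n$ form a geometric $2$-rough process for every orthonormal convergence system $\{u_n\}$ if and only if $\sum c_n^2\log^{3/2}(2+1/|c_n|)<\infty$. For systems with an $L^2$ maximal inequality the exponent $3/2$ becomes $1$. For finite $p$-variation, $p>2$, it becomes $2/p$ in both classes. In particular, a uniformly bounded system can satisfy the Carleson--Hunt inequality and have an $L^2$ expansion of infinite $p$-variation almost everywhere for every $p$. For Fourier series we show that $\log n$ is the exact Weyl multiplier for finite $2$-variation and for the rough path property in the almost everywhere sense.
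\end{abstract}

\section{Introduction}

\begin{definition}
Let $(\Omega,\mu)$ be a measure space, $\mathcal V$ a real Hilbert space, and $\{u_n\}_{n\ge1}$ an orthonormal sequence in $L^2(\Omega;\mathcal V)$. For real $c\in\ell^2$, the \emph{partial sum process} is $X_n=\sum_{k\le n}c_ku_k$, with $X_0=0$. We put
\[
u^*(c)=\sup_{i\le j}\Big|\sum_{n=i}^jc_nu_n\Big|.
\]
The system is a \emph{convergence system} if $X_n$ converges a.e.\ for every $c\in\ell^2$. It has the \emph{Hardy property} with constant $H$ if $\int u^*(c)^2d\mu\le H\|c\|^2$ for every $c$.
\end{definition}

A system with the Hardy property is a convergence system. Complex series are covered by absorbing the arguments of the coefficients into $u_n$.

\begin{definition}
A positive non-decreasing sequence $w$ is a \emph{Weyl multiplier} for a property, in a given class of systems, if $X$ has the property a.e.\ whenever the system is in the class and $\sum w(n)|c_n|^2<\infty$. We call $\lambda$ the \emph{exact} Weyl multiplier if this holds precisely for those $w$ with $\liminf w(n)/\lambda(n)>0$.
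\end{definition}

The Menshov--Rademacher theorem identifies $\log^2n$ as the sharp multiplier for convergence of general orthogonal series \cite{KS}. A.~Lewko and M.~Lewko \cite{LL} showed that the same multiplier gives finite $2$-variation. Lyons and Yang \cite{LY} showed that it also controls the area, so that $X$ is a geometric $2$-rough process. These results are sharp for a crude reason: below $\log^2n$ the series may diverge. They leave open how regular $X$ must be when convergence is not in question.

Under the Hardy property, both papers lower the multiplier to $\log n$. This applies to Fourier series by the Carleson--Hunt theorem \cite{Ca,Hu}. The Dirichlet kernel shows that $\log n$ is needed in the corresponding norm inequality \cite{LL,OSTTW}, but it is concentrated near a point and does not decide the almost everywhere question. Fourier series with infinite $2$-variation a.e.\ were obtained in \cite{JW,LL,LY} from random walks. In the other direction, \cite{LY} gives $2$-rough Fourier series with $\sum|c_n|^2\log n=\infty$. For $p>2$, Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW} proved that every $L^2$ Fourier series has finite $p$-variation a.e., as do $L^2$ bounded martingales. It is natural to ask whether some part of this follows from convergence alone.

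We answer these questions by conditions which are necessary and sufficient for each coefficient sequence, with no monotonicity assumed. Convergence alone lowers the multiplier for the $2$-rough property from $\log^2n$ to exactly $\log^{3/2}n$. Without a multiplier it gives no finite variation exponent at all.

\section{Geometric $p$-rough path}

We follow the conventions of \cite{LY}. Fix a norm on $\mathcal V^{\otimes2}$ with $\|u\otimes v\|\le|u||v|$, and write $[u,v]=u\otimes v-v\otimes u$. A sequence in $\mathcal V$ is identified with its piecewise linear interpolation.

\begin{notation}
For a piecewise linear path $Z$ and $J=[s,t]$, put
\begin{gather*}
Z(J)=Z(t)-Z(s),\qquad A(J)=\frac12\int_s^t[Z(r)-Z(s),dZ(r)],\\
\N(J)=|Z(J)|^2+\|A(J)\|,\qquad o(J)=\sup_{J'\subset J}|Z(J')|.
\end{gather*}
\end{notation}

For adjacent intervals $J_1<J_2$, Chen's identity reads
\begin{equation}\label{chen}
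A(J_1\cup J_2)=A(J_1)+A(J_2)+\tfrac12[Z(J_1),Z(J_2)].
\end{equation}
Consequently
\begin{equation}\label{join}
\N(J_1\cup J_2)\le\N(J_1)+\N(J_2)+3|Z(J_1)||Z(J_2)|\le\tfrac52\big(\N(J_1)+\N(J_2)\big).
\end{equation}

\begin{definition}
Let $\|X\|_{p\text{-var}}^p=\sup\sum_J|X(J)|^p$, the supremum being over finite families of non-overlapping intervals with integer endpoints. Define $\|A\|_{q\text{-var}}$ in the same way. For $2\le p<3$, the pair $\mathbf X=(X,A)$ is a \emph{geometric $p$-rough process} if
\[
\|\mathbf X\|_{G^{(p)}}^2:=\|X\|_{p\text{-var}}^2+\|A\|_{p/2\text{-var}}<\infty\quad\text{a.e.}
\]
\end{definition}

\section{Main Results}

For $c\in\ell^2$ and $\gamma>0$ put
\[
L_n=\log_2\Big(2+\frac1{|c_n|}\Big),\qquad \mathcal E_\gamma(c)=\sum_{c_n\ne0}c_n^2L_n^\gamma .
\]
A \emph{bounded system} will mean a real-valued orthonormal system on a probability space with $|u_n|\le8$ for all $n$.

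\begin{theorem}\label{T1}
If $\mathcal E_{3/2}(c)<\infty$, then $\mathbf X$ is a geometric $2$-rough process for every convergence system. If $\mathcal E_{3/2}(c)=\infty$, there is a bounded convergence system for which $\|X\|_{2\text{-var}}=\infty$ a.e.
\end{theorem}

\begin{theorem}\label{T2}
If $\mathcal E_1(c)<\infty$, then $\mathbf X$ is a geometric $2$-rough process for every system with the Hardy property. When $\|c\|=1$,
\begin{equation}\label{hardy}
\int\|\mathbf X\|_{G^{(2)}}^2\,d\mu\le C\sqrt H\,\mathcal E_1(c)
\end{equation}
with $C$ absolute. If $\mathcal E_1(c)=\infty$, there is a bounded system with the Hardy property for which $\|X\|_{2\text{-var}}=\infty$ a.e.
\end{theorem}

\begin{theorem}\label{T3}
Let $2<p<\infty$. If $\mathcal E_{2/p}(c)<\infty$, then $\|X\|_{p\text{-var}}<\infty$ a.e.\ for every convergence system. If $\mathcal E_{2/p}(c)=\infty$, there is a bounded system with the Hardy property for which $\|X\|_{p\text{-var}}=\infty$ a.e.
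\end{theorem}

Thus for convergence systems the critical exponent tends to $1$ as $p\downarrow2$, and jumps to $3/2$ at $p=2$.

\begin{corollary}\label{C1}
There are a bounded system with the Hardy property and $c\in\ell^2$ such that, almost everywhere, $\|X\|_{p\text{-var}}=\infty$ for all $p<\infty$.
\end{corollary}

For $p>2$, control of the area costs more than control of the path.

\begin{theorem}\label{T4}
If $\sum c_n^2\log(n+1)<\infty$, then $\mathbf X$ is a geometric $p$-rough process for every convergence system and every $2<p<3$.
\end{theorem}

\begin{theorem}\label{T5}
Consider the series $\sum_{n\ge1}\rho_ne^{in\ln n}e^{in\theta}$ in $\mathbb C=\mathbb R^2$, with $\rho_n\ge0$.
\begin{enumerate}
\item[(a)] If $\rho_n$ is non-increasing and $\sum\rho_n^2\log n=\infty$, then its partial sums have infinite $2$-variation at every $\theta$.
\item[(b)] Let $w$ be positive and non-decreasing with $\liminf w(n)/\log n=0$. Then $\rho$ can be chosen so that $\sum w(n)\rho_n^2<\infty$, the series converges uniformly, and at every $\theta$ both $\|X\|_{2\text{-var}}$ and $\sup_n\|A([0,n])\|$ are infinite.
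\end{enumerate}
\end{theorem}

\begin{corollary}\label{C2}
The exact Weyl multipliers are as follows.
\begin{center}
\begin{tabular}{l|ccc}
&convergence systems&Hardy property&Fourier series\\\hline
finite $p$-variation, $p>2$&$\log^{2/p}n$&$\log^{2/p}n$&$1$\\
$p$-rough, $2<p<3$&$\log n$&$\log n$&$\log n$\\
finite $2$-variation&$\log^{3/2}n$&$\log n$&$\log n$\\
$2$-rough&$\log^{3/2}n$&$\log n$&$\log n$
\end{tabular}
\end{center}
\end{corollary}

The entry $1$ is the theorem of \cite{OSTTW}, and the sufficiency of $\log n$ in the last two columns is due to \cite{LL,LY}. The logarithmic growth of iterated Fourier integrals of a chirp, which underlies the area statement in Theorem \ref{T5}(b), was found by Muscalu, Tao and Thiele \cite{MTT}. Denisov \cite{De} used a related mechanism to make the nonlinear Fourier transform diverge everywhere.

\begin{remark}
For a sum of $N\ge2$ terms, \eqref{hardy} gives the bound $C\sqrt H\log N$. The proofs in \cite{LL,LY} give $CH\log N$, although a statement with $\sqrt H$ is displayed for the $2$-variation in Theorem 3 of the arXiv version of \cite{LL}. For the $p$-rough property with $p>2$ we determine only the Weyl multiplier, not a criterion for individual sequences. The systems we construct are not complete.
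\end{remark}

\section{Proof of Theorem \ref{T4} and of sufficiency in Theorems \ref{T1}--\ref{T3}}

In this section $I$ denotes a closed dyadic subinterval of $[0,1]$, and $\mathcal D_l$ is the set of those of length $2^{-l}$. The parent of $I$ is $\hat I$, and sums involving $\hat I$ omit $I=[0,1]$.

We use the dyadic decomposition of \cite{LL,LY}. The new point is that the oscillation enters the following bound only to the first power.

\begin{lemma}\label{point}
Let $Z$ be continuous on $[0,1]$ and piecewise linear on $[0,t]$ for each $t<1$. Every closed interval $J\subset[0,1)$ contains a family $W(J)$ of non-overlapping dyadic intervals, at most two of each length, such that
\begin{align}
\N(J)&\le3\sum_{I\subset J}|Z(I)|^2+8\sum_{I\in W(J)}|Z(I)|\,o(\hat I),\label{p1}\\
|Z(J)|&\le2\sup_{I\in W(J)}o(\hat I).\label{p2}
\end{align}
If the endpoints of $J$ are multiples of $2^{-l}$, then $\#W(J)\le2l$.
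\end{lemma}

\begin{proof}
First let $I\subset[0,1)$ be dyadic. Bisect it repeatedly and use \eqref{chen}. As $Z$ is Lipschitz on $I$, the total area of the pieces tends to zero. Hence
\begin{equation}\label{dy}
\N(I)\le\sum_{I'\subset I}|Z(I')|^2 .
\end{equation}

Now let $J=[s,t]$, and let $k\ge0$ be least such that $J$ contains a multiple $P$ of $2^{-k}$. This multiple is unique, so $t-P<2^{-k}$. Write $t-P=\sum_i2^{-l_i}$ with $k<l_1<l_2<\cdots$, using a finite expansion when there is one. Let $I_1,I_2,\dots$ be the consecutive intervals of these lengths starting at $P$, and let $R_i$ run from the left endpoint of $I_i$ to $t$. Each $I_i$ is the left half of its parent, and $R_i\subset\hat I_i$. By \eqref{join},
\[
\N(R_i)\le\N(I_i)+\N(R_{i+1})+3|Z(I_i)|\,o(\hat I_i).
\]
Sum over $i$, using \eqref{dy} and $\N(R_i)\to0$. Treat $[s,P]$ symmetrically, and let $W(J)$ consist of the intervals from both sides. The last bound in \eqref{join} gives \eqref{p1}. The inclusion $R_1\subset\hat I_1$ and its mirror image give \eqref{p2}. If the endpoints are multiples of $2^{-l}$, then all $l_i\le l$.
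\end{proof}

We use Nikishin's theorem \cite{Ni} in the following form. If $\mu$ is finite and $T:\ell^2\to L^0(\mu)$ is sublinear and continuous in measure at $0$, then $T$ is of weak type $(2,2)$ outside a set of arbitrarily small measure. See \cite{Ka} for further results on majorants of convergence systems.

For a convergence system, $u^*$ is finite a.e., and so continuous in measure by Banach's principle. Also, the $u_n$ vanish outside a $\sigma$-finite set. It therefore suffices to prove a.e.\ statements on a set $\Omega'$ of finite measure on which
\begin{equation}\label{weak}
\mu(\Omega'\cap\{u^*(a)>\lambda\})\lesssim\lambda^{-2}\|a\|^2\qquad(a\in\ell^2,\ \lambda>0).
\end{equation}
Except in the proof of \eqref{hardy}, measures and integrals in this section are taken on $\Omega'$. Implied constants may depend on $\Omega'$ and $p$.

Given consecutive intervals $\Delta_n\subset[0,1)$, let $Z$ traverse the increment $c_nu_n$ linearly during $\Delta_n$ and be constant elsewhere. For a dyadic $I$ put $a_n=c_n|I\cap\Delta_n|/|\Delta_n|$ and $e(I)=\|a\|^2$. Then $Z(I)=\sum a_nu_n$ and $o(I)=u^*(a)$. Therefore
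\begin{equation}\label{basic}
\int|Z(I)|^2\le e(I),\qquad \mu\{o(I)>\lambda\}\lesssim\frac{e(I)}{\lambda^2},
\end{equation}
and
\begin{equation}\label{level}
\sum_{I\in\mathcal D_l}e(I)\le\sum_nc_n^2\min\Big(1,\frac{2^{-l}}{|\Delta_n|}\Big).
\end{equation}

For Theorems \ref{T1}--\ref{T3} we may discard zero terms, assume that infinitely many remain, and normalize $\|c\|=1$. We take $|\Delta_n|=c_n^2$. The right side of \eqref{level} is then $E_l=\sum_n\min(c_n^2,2^{-l})$. Note that $E_l\ge2^{-l}$ and $E_{l-1}\le2E_l$, and that
\begin{equation}\label{count}
\sum_{l\ge0}(l+1)^{\gamma-1}\min(c_n^2,2^{-l})\lesssim c_n^2L_n^\gamma\qquad(\gamma=1,\ \tfrac32).
\end{equation}

\begin{proof}[Sufficiency in Theorems \ref{T1} and \ref{T2}]
Non-overlapping intervals have no dyadic subinterval in common, and $|Z(I)|\le o(\hat I)$. So \eqref{p1} gives
\begin{equation}\label{bil}
\|\mathbf X\|_{G^{(2)}}^2\le22\sum_I|Z(I)|\,o(\hat I).
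\end{equation}
Under the Hardy property, the Cauchy--Schwarz inequality bounds the integral of the terms with $I\in\mathcal D_l$ by $E_l^{1/2}(2HE_{l-1})^{1/2}\le2\sqrt HE_l$. Summing with \eqref{count} proves \eqref{hardy}.

For a convergence system, $o([0,1])<\infty$ a.e. It is thus enough to show that the sum in \eqref{bil} is finite a.e.\ with $o$ replaced by $\min(o,1)$. Let $I\in\mathcal D_l$ with $l\ge1$. Integrating the weak bound in \eqref{basic} over $2^{-l}<\lambda<1$ gives
\[
\int\min(o(\hat I),1)^2\lesssim4^{-l}+l\,e(\hat I).
\]
Hence
\[
\int\sum_{I\in\mathcal D_l}|Z(I)|\min(o(\hat I),1)\lesssim E_l^{1/2}(2^{-l}+lE_{l-1})^{1/2}\lesssim\sqrt l\,E_l .
\]
By \eqref{count}, the sum over $l$ is $\lesssim\mathcal E_{3/2}(c)$.
\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{T3}]
Let $\eta_k=2^{-k/p}$. Let $c^{>k}$ be the part of $c$ on which $L_n>2^k$. By \eqref{weak},
\[
\sum_{k\ge0}\mu\{u^*(c^{>k})>\eta_k\}\lesssim\sum_{k\ge0}2^{2k/p}\sum_{L_n>2^k}c_n^2\lesssim\mathcal E_{2/p}(c).
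\]
So for a.e.\ $\omega$ there is $k_0$ with $u^*(c^{>k})\le\eta_k$ for all $k\ge k_0$.

Let $Z^k$ be the path formed from the terms with $L_n\le2^k$, using the same intervals $\Delta_n$. Let $N_k$ be the number of $I$ such that the oscillation of $Z^k$ on $\hat I$ exceeds $\eta_k$. By \eqref{basic}, \eqref{level} and \eqref{count},
\[
\int\sum_k\eta_k^pN_k\lesssim\sum_k2^{-k(1-2/p)}\sum_{L_n\le2^k}c_n^2L_n\lesssim\mathcal E_{2/p}(c).
\]
If $k\ge k_0$ and $|Z(J)|>3\eta_k$, then $|Z^k(J)|>2\eta_k$. By \eqref{p2}, at most $N_k$ non-overlapping intervals have this property. Therefore, almost everywhere,
\[
\|X\|_{p\text{-var}}^p\le o([0,1])^pN_{k_0}+\sum_{k>k_0}(3\eta_{k-1})^pN_k<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Consider the block of terms $2^j<n\le2^{j+1}$, and let $b_j$ be the sum of $c_n^2$ over it. Then $\sum(j+1)b_j<\infty$. Parametrize the block on $[0,\frac12]$ with $|\Delta_n|=2^{-j-1}$. By \eqref{level}, $\sum_Ie(I)\le(j+3)b_j$.

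Let $\eta=(j+1)^{-1/2}$, and define $r>2$ by $\frac12+\frac1r=\frac2p$. The functions
\[
\alpha_j(J)=\sum_{I\subset J}|Z(I)|^2,\qquad\beta_j(J)=\eta^{2-r}\sum_{I\subset J}\min(o(\hat I),\eta)^r
\]
are superadditive. Put $\tau_j=(\alpha_j+\beta_j)([0,\frac12])$. The weak bound gives $\int\min(o(I),\eta)^r\lesssim\eta^{r-2}e(I)$, so
\[
\int\tau_j+\mu\{o([0,1])>\eta\}\lesssim(j+1)b_j.
\]
Thus, almost everywhere, $\sum\tau_j<\infty$, and for all large $j$ we have $\tau_j\le1$ and $o([0,1])\le\eta$. For such $j$, let $J$ correspond to an integer interval in the block. Since $\#W(J)\le2(j+1)$, H\"older's inequality and \eqref{p1} give
\[
\N(J)\lesssim\alpha_j(J)+\alpha_j(J)^{1/2}\beta_j(J)^{1/r}\lesssim\big(\alpha_j(J)+\beta_j(J)\big)^{2/p}.
\]
Hence $\sum\N(J)^{p/2}\lesssim\tau_j$ for any non-overlapping family in this block.

Now return to the original time scale, and put $R_k=\sum_{n>2^k}c_nu_n$. The hypothesis gives $\sum_k|R_k|^2<\infty$ a.e. By \eqref{chen},
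\[
A([2^i,2^j])=\sum_{k=i}^{j-1}\Big(A([2^k,2^{k+1}])+\tfrac12[R_k,R_{k+1}]\Big)-\tfrac12[R_i,R_j].
\]
With \eqref{dy}, this gives $\N([2^i,2^j])\lesssim\sum_{k=i}^j(\tau_k+|R_k|^2)$. So $\sum\N(J)$, and with it $\sum\N(J)^{p/2}$, is bounded over non-overlapping families of such intervals. Every integer interval in $[1,\infty)$ is a union of at most one such interval and at most two intervals lying in blocks. Now \eqref{join} completes the proof.
\end{proof}

\section{Proof of necessity in Theorems \ref{T1}--\ref{T3}}

All implied constants in this section are absolute. We first treat finitely many equal coefficients.

\begin{lemma}\label{model}
Let $k$ be large enough. In each of the following two cases there are an integer $N\le2^{k/4}$ and centred real random variables $\psi_1,\dots,\psi_N$ with
\[
|\psi_n|\le\sqrt N,\qquad\E\Big|\sum a_n\psi_n\Big|^2\le\|a\|^2\quad(a\in\mathbb R^N),
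\]
and with the stated properties. Here $S_n=N^{-1/2}\sum_{i\le n}\psi_i$.
\begin{enumerate}
\item[(A)] $\E\psi^*(a)^2\lesssim\|a\|^2$ for all $a$, and $\|S\|_{p\text{-var}}^2\gtrsim k^{2/p}$ everywhere, for all $p\ge2$.
\item[(B)] $\mathbb P(\psi^*(a)>\lambda)\lesssim\lambda^{-2}\|a\|^2$ for all $a$ and $\lambda$, and $\|S\|_{2\text{-var}}^2\gtrsim k^{3/2}$ everywhere.
\end{enumerate}
\end{lemma}

The building block is the Hilbert matrix of Menshov's example \cite{KS}, placed at one of $d$ scales. We give $d$ adjacent blocks the same amplitude. The variation collects all $d$ of them, while the maximal function sees only one.

\begin{proof}
\emph{Construction.} Let $B=2b+1\ge3$, let $d,m\ge1$, and put $N=mdB^d$. Define $h$ on $\mathbb Z/B\mathbb Z$ by $h(0)=0$ and $h(i)=1/i$ for $1\le|i|\le b$. Put $G=\sum_{i=1}^b1/i$. Then $\sum h=0$, $\|h\|_1=2G$ and $\|h\|_2\le2$. Convolution with $h$ has norm $\lesssim1$ on $\ell^2$, because the sums $\sum_{i\le b}\sin(it)/i$ are uniformly bounded.

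For $0\le j\le d$, divide $\{1,\dots,N\}$ into consecutive \emph{cells} of level $j$, each of length $B^j$. For $j\ge1$, a cell $Q$ has children $Q_0,\dots,Q_{B-1}$. Group the cells of level $j$ into \emph{windows} of $d$ consecutive cells. There are $n_j=mB^{d-j}$ windows, and $n_jdB^j=N$. For each $j$ fix a \emph{profile} $y_1,\dots,y_{n_j}\ge0$ with $\sum y_i^2=n_j$.

Choose $j$ uniformly in $\{1,\dots,d\}$. Given $j$, choose independently a uniform $s\in\mathbb Z/B\mathbb Z$, a random sign $\varepsilon_Q$ for each cell of level $j$, and a uniform cyclic shift $(Y_W)$ of the profile, indexed by the windows of level $j$. Thus $\E(Y_W^2\mid j)=1$. For $n\in Q_i\subset Q\subset W$, set
\[
\psi_n=\sqrt d\;Y_W\,\varepsilon_Q\,B^{1-j/2}\,h(i-s).
\]
Then $\psi_n$ is centred and $\psi_n^2\le dn_jB^j=N$.

\emph{Sums over whole cells.} Let $a_Q$ be the mean of $a$ on $Q$. Let $P_j$ be the operator of averaging over cells of level $j$, and put $D_j=P_{j-1}-P_j$. Since $\sum h=0$,
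\[
\sum_{n\in Q}a_n\psi_n=\sqrt d\,Y_W\varepsilon_QB^{j/2}\sum_i(a_{Q_i}-a_Q)h(i-s).
\]
Given $j$, this has mean square $\lesssim d\|D_ja\|_{\ell^2(Q)}^2$. Let $M$ be the largest modulus of a partial sum ending at the end of a cell of level $j$. Doob's inequality in the signs $\varepsilon_Q$ gives
\begin{equation}\label{M}
\E M^2\lesssim\sum_j\|D_ja\|^2\le\|a\|^2 .
\end{equation}

\emph{Sums inside cells.} Let $m_Q(s)$ be the largest modulus of a sum of the terms $a_nB^{1-j/2}h(i-s)$, $n\in Q_i$, over an initial segment of $Q$. Let $m_W$ be the maximum of $m_Q$ over the $d$ cells of $W$. Then
\begin{equation}\label{split}
\psi^*(a)\le2M+2\sqrt d\max_WY_Wm_W .
\end{equation}
We claim that, summing over the windows of all levels,
\begin{equation}\label{claim}
\sum_W\E_s\,m_W^2\lesssim G^2\|a\|^2 .
\end{equation}
At level $j$, write $a=P_ja+D_ja+(a-P_{j-1}a)$ and treat the three parts in turn.

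The first part contributes at most $2G|Q|^{1/2}|a_Q|$ to $m_Q$. In each window select a cell $Q_W$ maximizing $|a_Q|$. A cell $R$ of level $l\ge j$ meets at most $B^{l-j}/d+2$ windows of level $j$. Hence
\[
\sum_{Q_W\subset R}|Q_W|\le\sum_{j=1}^l\big(|R|/d+2B^j\big)\le4|R| .
\]
The martingale Carleson embedding theorem turns this packing condition into $\sum_W|Q_W|a_{Q_W}^2\le16\|a\|^2$, whatever the value of $B$.

The second part contributes at most $B^{j/2}\sum_i|a_{Q_i}-a_Q||h(i-s)|$. By Young's inequality its mean square is at most $4G^2\|D_ja\|_{\ell^2(Q)}^2$. The sum over all cells is at most $4G^2\|a\|^2$.

The third part sums to zero on each child. For a cell $R$, let $t_R$ be the largest modulus of a sum of $a_n-a_R$ over an initial segment of $R$. The contribution to $m_Q$ is at most $B^{1-j/2}\max_i|h(i-s)|t_{Q_i}$, whose mean square is at most $4\sum_it_{Q_i}^2/|Q_i|$. If $R$ has level $l$, then $a-a_R=\sum_{q=1}^lD_qa$ on $R$, and $D_qa$ sums to zero on every cell of level $q$. Therefore
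\[
\frac{t_R^2}{|R|}\le\Big(\sum_{q=1}^lB^{(q-l)/2}\|D_qa\|_{\ell^2(R)}\Big)^2\lesssim\sum_{q=1}^lB^{(q-l)/2}\|D_qa\|_{\ell^2(R)}^2 .
\]
The sum over all $R$ is $\lesssim\|a\|^2$. This proves \eqref{claim}.

\emph{Case (A).} Take $B=3$, $m=1$ and the profile $(\sqrt{n_j},0,\dots,0)$. Let $d$ be maximal with $N\le2^{k/4}$, so that $d\asymp k$. Here $G=1$. Each level has probability $1/d$, so \eqref{M}--\eqref{claim} give $\E\psi^*(a)^2\lesssim\|a\|^2$. In the window where $Y_W\ne0$, each of the $d$ cells has a child on which the increment of $S$ has modulus $(dn_jB^j/N)^{1/2}=1$. Hence $\|S\|_{p\text{-var}}^p\ge d$.

\emph{Case (B).} Take $B=2^d+1$, $m=2^{d^2}$ and
\[
y_i^2=\frac{n_j}{i\,H_j},\qquad H_j=\sum_{i=1}^{n_j}\frac1i\ge d^2\ln2 .
\]
Let $d$ be maximal with $N\le2^{k/4}$, so that $d^2\asymp k$. We have $d/2\le G\le d$ and $\mathbb P(Y_W^2>t\mid j)\le1/(tH_j)$. Condition on $j$ and $s$ and use a union bound. By \eqref{claim},
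\[
\mathbb P\big(\sqrt d\max_WY_Wm_W>\lambda\big)\le\frac1{\lambda^2d^2\ln2}\sum_W\E_s\,m_W^2\lesssim\frac{\|a\|^2}{\lambda^2}.
\]
With \eqref{M} and \eqref{split}, this is the weak bound.

In each cell, the children with $h(i-s)>0$ form at most two intervals. On one of them the values $h(i-s)$ add up to at least $G/2$. Taking one such interval from every cell of level $j$ gives
\[
\|S\|_{2\text{-var}}^2\ge\sum_Wd\cdot\frac{dY_W^2B^j}{N}\cdot\frac{G^2}4=\frac{dG^2}4\gtrsim k^{3/2}.
\]

Finally, in both cases \eqref{M} allows us to divide $\psi$ by an absolute constant so that $\E|\sum a_n\psi_n|^2\le\|a\|^2$.
\end{proof}

\begin{proof}[Necessity in Theorems \ref{T1}--\ref{T3}]
For Theorem \ref{T1} use case (B), with $p=2$ and $\gamma=3/2$. For Theorems \ref{T2} and \ref{T3} use case (A), with $p\ge2$ and $\gamma=2/p$. Suppose that $\mathcal E_\gamma(c)=\infty$.

\emph{Stages.} Say that $n$ has class $k$ if $2^{-k-1}<c_n^2\le2^{-k}$. Fix $k_0$ so large that Lemma \ref{model} applies for $k\ge k_0$ and $\sum_{k\ge k_0}2^{-k/4}k^{3/2}\le1$. Give an index of class $k\ge k_0$ the weight $2^{-k}k^\gamma$, and give all other indices weight zero. The weights are at most $1$ and have infinite sum. So the positive integers split into consecutive finite intervals, called \emph{stages}, each of total weight between $2$ and $3$. Different stages will use independent random variables.

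Fix a stage. Let $\nu_k$ be the number of its indices of class $k$, and put $v_k=\nu_k2^{-k}k^\gamma$. Call $k\ge k_0$ \emph{large} if $\nu_k\ge2^{3k/4}$. By the choice of $k_0$, the sum $v$ of $v_k$ over large $k$ lies in $[1,3]$. Let $\mathbf k$ be a random large class with distribution $\pi_k=v_k/v$. Note that $\pi_k\ge\nu_k2^{-k}/3$.

\emph{The system.} For each large $k$, take $N$ and $\psi_1,\dots,\psi_N$ from Lemma \ref{model}, independent of $\mathbf k$. Split the indices of class $k$ in the stage into $N$ consecutive groups $\Lambda_{k,i}$, each with at least $\nu_k/(2N)$ elements. Then
\[
\sigma_{k,i}^2:=\sum_{n\in\Lambda_{k,i}}c_n^2\ \ge\ \sigma_k^2:=\frac{\nu_k2^{-k}}{4N}.
\]
Define
\[
\phi_{k,i}=\frac{\sigma_k}{\sigma_{k,i}}\,\pi_k^{-1/2}\,1_{\{\mathbf k=k\}}\,\psi_i .
\]
The Gram matrix $\Gamma_k$ of $(\phi_{k,i})_i$ is at most the identity. Let $(\xi_{k,i})_i$ be the image under $(\mathrm{Id}-\Gamma_k)^{1/2}$ of a fresh vector of independent signs. The variables $\phi_{k,i}+\xi_{k,i}$ are then orthonormal, and $|\xi_{k,i}|\le\sqrt N$.

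Take further independent signs $r_n$. For $n\in\Lambda_{k,i}$ put $e_n=c_n/\sigma_{k,i}$ and
\[
u_n=e_n(\phi_{k,i}+\xi_{k,i})+r_n-e_n\sum_{l\in\Lambda_{k,i}}e_lr_l .
\]
For the other indices of the stage put $u_n=r_n$. Since $(e_n)$ is a unit vector on each group, the $u_n$ are centred and orthonormal. We have $e_n^2\le4N/\nu_k$, and the numbers $e_l^2$ in a group differ by a factor of at most $2$. Hence
\[
|e_n\phi_{k,i}|^2\le\frac{12N^22^k}{\nu_k^2}\le12,\qquad|e_n\xi_{k,i}|^2\le4,\qquad|e_n|\sum_l|e_l|\le\sqrt2 .
\]
It follows that $|u_n|\le8$.

\emph{The maximal function.} Write $u_n=f_n+z_n$, where $f_n=e_n\phi_{k,i}$ on the groups and $f_n=0$ elsewhere. The vector $z$ is a linear image of independent signs, is independent of $f$, and has covariance at most the identity. By Jensen's inequality, replacing the signs by standard Gaussian variables decreases $\E z^*(a)^2$ by at most the factor $\pi/2$. Adding an independent centred Gaussian vector, to bring the covariance up to the identity, does not decrease it. So Doob's inequality gives $\E z^*(a)^2\lesssim\|a\|^2$.

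Put $\alpha_{k,i}=\sum_{n\in\Lambda_{k,i}}a_ne_n$, so that $\sum_{k,i}\alpha_{k,i}^2\le\|a\|^2$. An interval cuts at most two groups of each class, so on $\{\mathbf k=k\}$
\[
f^*(a)\le\phi_k^*(\alpha_k)+2\Big(\sum_i\|a\|_{\ell^2(\Lambda_{k,i})}^2\phi_{k,i}^2\Big)^{1/2}.
\]
The last term has total mean square at most $4\|a\|^2$. The factor $\pi_k^{-1/2}1_{\{\mathbf k=k\}}$ preserves both the strong and the weak $(2,2)$ bound. Summing over $k$, we find that on each stage $u^*$ satisfies the maximal inequality of (A) or (B), respectively, with an absolute constant.

Let $a\in\ell^2$. The sums of $a_nu_n$ over whole stages are independent and centred. Their series converges a.e.\ and satisfies Doob's inequality. In case (B), the maxima within stages tend to zero a.e.\ by the Borel--Cantelli lemma, so $\{u_n\}$ is a convergence system. In case (A), the squares of these maxima have total expectation $\lesssim\|a\|^2$, so $\{u_n\}$ has the Hardy property.

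\emph{The variation.} On $\{\mathbf k=k\}$, the partial sums of $\sum c_nf_n$ within the stage pass in order through the points $\sigma_k\pi_k^{-1/2}\sqrt N\,S_i$. Their squared $p$-variation is therefore
\[
\gtrsim\sigma_k^2N\pi_k^{-1}k^\gamma=\frac{v_k}{4\pi_k}\ge\frac14 .
\]
The $p$-variation is a seminorm, and $z$ is symmetric and independent of $f$. So with probability at least $1/2$, adding $\sum c_nz_n$ does not decrease the variation. By independence, almost surely infinitely many stages have $p$-variation above a fixed positive constant. Hence $\|X\|_{p\text{-var}}=\infty$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $c_n^2=1/(n\ln n\,(\ln\ln n)^2)$ for large $n$. Then $\mathcal E_\gamma(c)=\infty$ for every $\gamma>0$. Run the construction in case (A), using $p=j+1$ in the $j$th stage. The constants do not depend on $p$. Thus a.e.\ there are infinitely many $j$ for which the $(j+1)$-variation on the $j$th stage exceeds a fixed positive constant. The same then holds for the $p$-variation with any $p\le j+1$.
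\end{proof}

\section{Example of a Fourier series which is nowhere rough}

Near a stationary point of the phase, the partial sums in Theorem \ref{T5} trace a Cornu spiral. Both its squared $2$-variation and its area carry a logarithm.

Fix $\theta$ and put $z_n=e^{in\ln n+in\theta}$. Call the numbers $x_l=e^{2\pi l-1-\theta}$, $l\in\mathbb Z$, \emph{stationary}. For stationary $x$ we have $z_n=e^{i\varphi(n)}$, where
\[
\varphi(t)=t\ln(t/x)-t,\qquad\varphi'(t)=\ln(t/x).
\]

\begin{lemma}\label{spiral}
Let $x$ be stationary and large enough.
\begin{enumerate}
\item[(i)] If $\rho_n\ge\rho$ for $x<n\le2x$, then these terms of $\sum\rho_nz_n$ have squared $2$-variation $\gtrsim\rho^2x\ln x$.
\item[(ii)] With $a=\lceil x+\sqrt x\,\rceil$ and $b=\lfloor2x\rfloor$, we have $\operatorname{Im}\sum_{a\le n<m\le b}\bar z_nz_m\gtrsim x\ln x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $1\le j\le x/64$, consider the interval $(x+\sqrt{(j-1)x},\,x+\sqrt{jx}\,]$. Since $0\le\varphi'(t)\le(t-x)/x$, the phase varies by at most $1/2$ on it. It contains at least $\frac14\sqrt{x/j}$ integers. The corresponding increment is therefore $\gtrsim\rho\sqrt{x/j}$. Square and sum over $j$.

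(ii) On $[a,b]$, the function $\delta(t)=\varphi(t+1)-\varphi(t)$ is increasing and concave. It satisfies $\delta(t)\asymp(t-x)/x$, $\delta<1$ and $\delta'\le1/x$. Hence $\kappa_n=\frac12\cot(\delta(n)/2)$ is decreasing and convex, with
\[
\kappa_n\asymp\frac x{n-x},\qquad\kappa_n-\kappa_{n+1}\lesssim\frac x{(n-x)^2}.
\]
Put $\beta_n=(e^{i\delta(n)}-1)^{-1}=-\frac12-i\kappa_n$, so that $z_n=\beta_n(z_{n+1}-z_n)$. For $a\le n\le q\le b$, summation by parts gives
\[
\sum_{m=n}^qz_m=\beta_qz_{q+1}-\beta_nz_n-i\sum_{m=n+1}^q(\kappa_{m-1}-\kappa_m)z_m .
\]
This first yields the Kusmin--Landau bound $|\sum_{m=n}^qz_m|\lesssim\kappa_n$. The differences $\kappa_{m-1}-\kappa_m$ decrease, so Abel summation then shows that the last sum is $O(x^2/(n-x)^3)$. Take $q=b$, multiply by $\bar z_n$, sum over $n$ and take imaginary parts:
\[
\operatorname{Im}\sum_{a\le n<m\le b}\bar z_nz_m=\sum_{n=a}^b\kappa_n+O(\kappa_a)+O\Big(\sum_{n=a}^b\frac{x^2}{(n-x)^3}\Big).
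\]
The main term is $\gtrsim x\ln x$, and the errors are $O(x)$.
\end{proof}

We also need coefficients adapted to a given weight. Let $\gamma>0$, and let $w$ be positive and non-decreasing with $\liminf w(n)/\ln^\gamma n=0$. Put $N_0=0$, and choose $N_k\ge e^7(N_{k-1}+1)$ with $w(N_k)\le8^{-k}\ln^\gamma N_k$. Set
\begin{equation}\label{rho}
\rho_n^2=\frac{2^k}{N_k\ln^\gamma N_k}\qquad(N_{k-1}<n\le N_k).
\end{equation}
Then $\sum w(n)\rho_n^2\le\sum4^{-k}$ and $N_k\rho_{N_k}^2\le4^{-k}/w(1)$.

\begin{proof}[Proof of Theorem \ref{T5}]
(a) The intervals $(x_l,2x_l]$ are disjoint. By Lemma \ref{spiral}(i),
\[
\|X\|_{2\text{-var}}^2\gtrsim\sum_{l\ge l_0}\rho_{\lceil2x_l\rceil}^2\,x_l\ln x_l .
\]
As $x_l$ is a geometric progression and $\rho$ is monotone, this series diverges with $\sum\rho_n^2\log n$.

(b) Use \eqref{rho} with $\gamma=1$. The Hardy--Littlewood estimate $|\sum_{n\le N}z_n|\le C\sqrt N$ holds uniformly in $\theta$ \cite[Ch.~V, \S4]{Zy}. So all partial sums within $(N_{k-1},N_k]$ are $O(2^{-k})$, and the series converges uniformly.

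For every $\theta$ and $k$ there is a stationary $x$ in $(e^{-2\pi}N_k/2,\,N_k/2]$, and then $(x,2x]\subset(N_{k-1},N_k]$. In the plane, the norm of the area of a polygonal path with increments $\zeta_n$ is a fixed multiple of $|\operatorname{Im}\sum_{n<m}\bar\zeta_n\zeta_m|$. For large $k$, Lemma \ref{spiral} therefore gives squared $2$-variation $\gtrsim2^k$ and an interval with area $\gtrsim2^k$. Since $X$ is bounded, \eqref{chen} shows that $A([0,n])$ is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
If $|c_n|\ge1/n$, then $L_n\le\log_2(n+2)$. Otherwise $c_n^2L_n^\gamma\lesssim n^{-3/2}$. So $\sum c_n^2\log^\gamma(n+1)<\infty$ implies $\mathcal E_\gamma(c)<\infty$. Sufficiency now follows from Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}, the Carleson--Hunt theorem and \cite{OSTTW}.

Conversely, suppose that $\liminf w(n)/\log^\gamma n=0$. The sequence \eqref{rho} satisfies $\sum w(n)\rho_n^2<\infty$. It also has $L_n\gtrsim\ln N_k$ on its $k$th block, so $\mathcal E_\gamma(\rho)=\infty$. Necessity follows from Theorems \ref{T1}--\ref{T3}, and from Theorem \ref{T5}(b) for the second row and the last column.
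\end{proof}

\end{document}
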